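\documentclass[journal,12pt,onecolumn,draftclsnofoot,a4paper]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\restatedname}{}
\newtheorem*{restatedthm}{\restatedname}
\newenvironment{restatement}[1]{\renewcommand{\restatedname}{#1}\begin{restatedthm}}{\end{restatedthm}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\nnz}{\operatorname{nnz}}
\newcommand{\PiP}{\Pi_2^{\mathrm P}}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\dv}{d_{\mathrm v}}
\newcommand{\dc}{d_{\mathrm c}}
\newcommand{\CRP}{\mathrm{CRP}}
\newcommand{\GapCRP}{\mathrm{GapCRP}}

\title{A Short Hardness Proof for the Covering Radius of LDPC Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

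\begin{document}

\maketitle

\begin{abstract}
The covering-radius problem asks whether every word lies within a given Hamming distance of the code defined by a binary parity-check matrix. Battaglioni and Marinelli proved that it is $\PiP$-complete, and $\PiP$-hard to approximate within some constant factor, when all rows and columns have weight at most three, and that it is polynomial when either bound is lowered to two. We give a simpler proof. Its main step turns an arbitrary parity-check matrix into one with row and column weights at most three, while raising the covering radius by a known amount. The construction splits each bit into two shares, computes the syndrome of each share, and writes every intermediate value twice. Its analysis is a single averaging argument. Since rows and columns are treated together, the reduction from quantified satisfiability only has to produce a matrix with linearly many ones. The same argument recovers the explicit NP-hard factor $1882/1881$.
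\end{abstract}

\section{Introduction}

The covering radius $\rho(C)$ of a binary linear code $C$ is the least $r$ such that the Hamming balls of radius $r$ around the codewords fill the whole space~\cite{CHLL}. The statement $\rho(C)\le r$ says that for every word there exists a nearby codeword, so the problem of deciding it lies in $\PiP$. For low-density parity-check (LDPC) codes, it is natural to ask whether a bound on the row and column weights of the parity-check matrix makes this problem easier. Battaglioni and Marinelli~\cite{BM} showed that a bound of two does and a bound of three does not. This paper gives a simpler proof of their theorem.

Any linear system can be made sparse by adding unknowns for copies and partial sums. The obstacle is that these unknowns become coordinates of the code, and their effect on the covering radius is hard to predict. We use two elementary facts. A bit written twice is at distance exactly one from $01$, whatever its value. A uniformly random bit written twice is at expected distance exactly one from any pair of bits. Hence each new unknown adds exactly one to the covering radius, provided that it is written twice and can be randomized without changing the original codeword. The second requirement is met by writing the codeword as the sum of two random shares.

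\subsection{Related Work}

For unrestricted linear codes, $\PiP$-completeness is due to McLoughlin~\cite{McLoughlin}. Guruswami, Micciancio, and Regev (GMR)~\cite{GMR} proved $\PiP$-hardness for some constant gap and NP-hardness for every constant gap. The source matrices of Sections~\ref{sec:pi2} and~\ref{sec:np} are versions of theirs~\cite[Theorems~5.5 and~5.7]{GMR}. Haviv, Regev, and Ta-Shma~\cite{HRT} established a gap with perfect completeness for bounded-occurrence $\forall\exists$-3-SAT, and noted that it simplifies the GMR reduction. On the tractable side, Sol\'e and Zaslavsky~\cite{SZ} expressed the covering radius of a cycle code in graph-theoretic terms, and Frank~\cite{Frank} showed how to compute it.

The closest work is~\cite{BM}, which contains the only earlier proof that we know of. It reduces row weights by replacing each heavy row with a cycle, and analyzes this step through a lemma on fiber extensions. That step does not lower column weights, so the source matrix must already have column weight three. This is arranged with two tightly restricted versions of $\forall\exists$-3-SAT (one from~\cite{DDLS} and one from~\cite{HRT}), an elimination of pure variables, five families of columns, and a charging argument for soundness. We keep three ideas from~\cite{BM}: sparsifying at the price of an exact shift, using pairs of equal coordinates for the lower bound, and omitting the GMR columns whose clauses have no common literal. Section~\ref{sec:np} also borrows their cycles.

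The other ingredients are classical. Averaging over codewords gives the bound $\rho(C)\le N/2$ for a linear code of length $N$ with no identically zero coordinate~\cite{HKM}. The effect of repeated coordinates on the covering radius was studied by Sloane~\cite{Sloane}. Chains of copies and partial sums are the usual way to lower degrees in a Tanner graph; see~\cite{Jia} for a recent use in the minimum-distance problem. Two shares appear in the $(u\,|\,u+v)$ construction~\cite{Plotkin}, and running a circuit on random shares is the masking technique of cryptography~\cite{ISW}.

\subsection{Main Results and Contributions}

As in~\cite{BM}, $\CRP(\dv,\dc)$ is the covering-radius problem for matrices with column weights at most $\dv$ and row weights at most $\dc$, and a dot marks a bound that is not imposed. In $\GapCRP_\alpha$, the radius is promised to be at most $r$ or greater than $\alpha r$. We reprove both main theorems of~\cite{BM} in full.

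\begin{theorem}[Bounded weights~\cite{BM}]\label{thm:bounded}
\leavevmode
\begin{enumerate}
\item[(i)] If $d\le2$, then $\CRP(d,\cdot)$ and $\CRP(\cdot,d)$ belong to P. So does $\CRP(\dv,\dc)$ if $\min\{\dv,\dc\}\le2$.
\item[(ii)] Each of $\CRP(\dv,\dc)$, $\CRP(\dv,\cdot)$, and $\CRP(\cdot,\dc)$ is $\PiP$-complete whenever the fixed bounds are at least three.
\item[(iii)] $\GapCRP_{1+c}(3,3)$ is $\PiP$-hard for some constant $c>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{BM}]\label{thm:explicit}
For $\alpha=1882/1881$, the problem $\GapCRP_\alpha(3,3)$ is NP-hard.
\end{theorem}

Our contribution is Theorem~\ref{thm:sparse}, which brings the row \emph{and} column weights of any matrix down to three in one pass, with an exact shift of the radius. It frees the source reduction from all weight constraints. One source problem with an unspecified occurrence bound, one family of columns, and a direct count then give both (ii) and (iii). Part (i) follows the same route as in~\cite{BM}.

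We quote three published results, stated as Lemmas~\ref{lem:frank}, \ref{lem:hrt}, and~\ref{lem:cc}. They concern graphs and Boolean formulas, and~\cite{BM} relies on all three as well. Everything else is proved here.

\subsection{Paper Organization}

Section~\ref{sec:preli} fixes the notation, and Section~\ref{sec:tractable} treats weight two. Section~\ref{sec:reduction} contains the weight reduction. Section~\ref{sec:pi2} derives parts (ii) and (iii) of Theorem~\ref{thm:bounded}, and Section~\ref{sec:np} derives Theorem~\ref{thm:explicit}. Section~\ref{sec:concl} closes with an open question.

\section{Problem Formulation}\label{sec:preli}

\subsection{Notation}

All linear algebra is over $\F_2$. We write $\dH$ for the Hamming distance, $e_i$ for a unit vector, $\mathbf 1_S$ for the incidence vector of a set $S$, and $\mathbf 0$, $\mathbf 1$ for the constant vectors. A matrix $H\in\F_2^{s\times N}$ has $\nnz(H)$ ones and defines the code $C(H)=\{x\in\F_2^N:Hx=\mathbf 0\}$. We call $H$ a \emph{$(3,3)$ matrix} if each of its rows and columns has at most three ones.

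\subsection{Problem Definitions}

The covering radius of $C(H)$ is
\[
\rho(C(H))=\max_{y\in\F_2^N}\ \min_{x\in C(H)}\dH(x,y).
\]
Equivalently, it is the least $r$ such that every vector in the column space of $H$ is a sum of at most $r$ columns. An instance of $\CRP$ is a pair $(H,r)$ with $r\ge0$ an integer, and the answer is YES when $\rho(C(H))\le r$. This condition reads
\[
\forall y\ \exists x:\quad Hx=\mathbf 0\ \text{ and }\ \dH(x,y)\le r,
\]
so $\CRP$ and its bounded-weight versions are in $\PiP$. For $\alpha>1$, the promise problem $\GapCRP_\alpha$ has the same YES instances, and its NO instances are those with $\rho(C(H))>\alpha r$.

\subsection{Normalization}\label{subsec:normalization}

Deleting a redundant row does not change the code. Deleting a zero column or a repeated column does not change the radius, because a shortest sum of columns contains neither a zero column nor two equal ones. No deletion increases a weight. We may therefore allow such rows and columns in our constructions: removing first the rows and then the columns gives a matrix of full row rank with distinct nonzero columns.

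\section{Polynomial-Time Cases}\label{sec:tractable}

\subsection{Maximum Row Weight Two}

\begin{proposition}\label{prop:row}
The covering radius of $C(H)$ can be found in polynomial time when no row of $H$ has more than two ones.
\end{proposition}

\begin{IEEEproof}
Each nonzero row says $x_i=0$ or $x_i=x_j$. The equations of the second kind divide the coordinates into classes of equal coordinates, and $C(H)$ is the direct sum of its restrictions to these classes. On a class $Q$, the restriction is the zero code if some coordinate in $Q$ is required to vanish, and the repetition code otherwise. The radii are $|Q|$ and $\lfloor|Q|/2\rfloor$, respectively, and radii add under direct sums.
\end{IEEEproof}

\subsection{Maximum Column Weight Two}

A \emph{join} in a graph is an edge set that contains at most half of the edges of each circuit.

\begin{lemma}[Frank~\cite{Frank}]\label{lem:frank}
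The maximum size of a join in a connected graph can be computed in polynomial time.
\end{lemma}

\begin{proposition}\label{prop:column}
The covering radius of $C(H)$ can be found in polynomial time when no column of $H$ has more than two ones.
\end{proposition}

\begin{IEEEproof}
Delete zero and repeated columns, and append the sum of all rows as a new row. The radius is unchanged, and the matrix is now the incidence matrix of a simple graph. The codewords are the edge-disjoint unions of circuits. An edge set $J$ has minimum weight in its coset exactly when $|J\cap Z|\le|Z|/2$ for every codeword $Z$, that is, when $J$ is a join. The radius is thus the maximum size of a join, as observed in~\cite{SZ}. Apply Lemma~\ref{lem:frank} to each connected component and add the results.
\end{IEEEproof}

Propositions~\ref{prop:row} and~\ref{prop:column} together prove Theorem~\ref{thm:bounded}(i).

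\section{Weight Reduction with an Exact Radius Shift}\label{sec:reduction}

We first show that auxiliary unknowns have a known cost if none of them is determined by the codeword. We then describe an arbitrary code by a sparse system with this property.

\subsection{Masked Systems}

\begin{definition}[Masked system]\label{def:masked}
Let $C\subseteq\F_2^N$ be a linear code. A \emph{masked system} for $C$ is a homogeneous linear system in \emph{main} unknowns $x=(x_1,\ldots,x_N)$ and \emph{auxiliary} unknowns $z=(z_1,\ldots,z_\sigma)$ such that:
\begin{enumerate}
\item[(M1)] a vector $x$ extends to a solution $(x,z)$ if and only if $x\in C$;
\item[(M2)] for each $k$, some solution has $x=\mathbf 0$ and $z_k=1$;
\item[(M3)] each equation contains at most three unknowns, each main unknown occurs in at most three equations, and each auxiliary unknown occurs in at most four.
\end{enumerate}
\end{definition}

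\begin{lemma}[Doubling]\label{lem:doubling}
A masked system for $C$ with $\sigma$ auxiliary unknowns can be turned in polynomial time into a $(3,3)$ matrix $H'$ with
\[
\rho(C(H'))=\rho(C)+\sigma .
\]
\end{lemma}

\begin{IEEEproof}
Give each $z_k$ a twin $z_k'$. Replace $z_k$ by $z_k'$ in its third and fourth occurrences, if it has them, and add the equation $z_k=z_k'$. By (M3), the matrix $H'$ of the new system is a $(3,3)$ matrix. Its code is
\[
C(H')=\{(x,z,z):(x,z)\text{ solves the masked system}\}.
\]

For the lower bound, let $y$ be at distance $\rho(C)$ from $C$. Every codeword $(x,z,z)$ has $x\in C$, and it differs from $(y,\mathbf 0,\mathbf 1)$ in exactly one coordinate of each pair of twins. Its distance from that word is therefore at least $\rho(C)+\sigma$.

For the upper bound, take any word $(y,a,b)$ and fix $x\in C$ with $\dH(x,y)\le\rho(C)$. Choose $(x,z)$ uniformly among the solutions that extend $x$, which exist by (M1). Adding the solution given by (M2) permutes these extensions and flips $z_k$, so each $z_k$ is a uniform bit. Each of the last $2\sigma$ coordinates of $(x,z,z)$ thus differs from the corresponding coordinate of $(y,a,b)$ with probability $1/2$. The expected distance is at most $\rho(C)+\sigma$, so some codeword is at least this close.
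\end{IEEEproof}

\begin{example}
Condition (M2) is needed. The equations $x_1=0$ and $z_1=x_1$ satisfy (M1) and (M3) for the code $\{0\}$, of radius one. Doubling $z_1$ gives the code $\{000\}$, whose radius is three rather than two.
\end{example}

\subsection{Splitting into Two Shares}

\begin{theorem}[Weight reduction]\label{thm:sparse}
Given any $H\in\F_2^{s\times N}$, a $(3,3)$ matrix $H'$ and an integer $\sigma$ can be computed in polynomial time such that
\[
\rho(C(H'))=\rho(C(H))+\sigma,\qquad 0\le\sigma\le 2N+4\nnz(H).
\]
\end{theorem}

\begin{IEEEproof}
We first write the computation of $Hu$ from inputs $u_1,\ldots,u_N$ as a linear system, in the usual way.
\begin{enumerate}
\item \emph{Copies.} If column $j$ has its ones in rows $i_1,\ldots,i_d$, introduce unknowns $u_{i_1j},\ldots,u_{i_dj}$ and the $d$ equations of the chain $u_j=u_{i_1j}=\cdots=u_{i_dj}$.
\item \emph{Partial sums.} If a nonzero row $i$ has its ones in columns $j_1,\ldots,j_d$, let $p_{i,1}$ stand for $u_{ij_1}$. For $2\le k\le d$, introduce an unknown $p_{i,k}$ and the equation $p_{i,k}=p_{i,k-1}+u_{ij_k}$. Call $p_{i,d}$ the \emph{output} of row $i$.
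\end{enumerate}
This system has at most $N+2\nnz(H)$ unknowns, and exactly one solution for each input $u$. The output of row $i$ equals $(Hu)_i$, and every unknown equals the sum of a fixed nonempty set of inputs.

Take a second, disjoint copy of the system, with inputs $v_1,\ldots,v_N$. Add the equations
\[
x_j=u_j+v_j\qquad(1\le j\le N),
\]
and equate the two outputs of each nonzero row. The $x_j$ are the main unknowns, and all others are auxiliary. We check that this is a masked system for $C(H)$; Lemma~\ref{lem:doubling} then gives the theorem.

The solutions correspond to the pairs $(u,v)$ with $Hu=Hv$, and they have $x=u+v$. This gives (M1). Taking $u=v=e_j$ gives a solution with $x=\mathbf 0$ in which every auxiliary unknown whose sum involves the $j$th input equals one. Every sum involves some input, so (M2) holds. Finally, no equation has more than three unknowns. Each $x_j$ occurs once, each input and each partial sum $p_{i,k}$ with $k\ge2$ at most twice, and each copy at most three times (at most twice in its chain and once for its row). This gives (M3).
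\end{IEEEproof}

\section{$\PiP$-Completeness and $\PiP$-Hardness of Approximation}\label{sec:pi2}

By Theorem~\ref{thm:sparse}, it is enough to produce a gap that is proportional to the number of columns and ones of the matrix.

\subsection{The Source Problem}

Let $\Phi$ be a 3-CNF formula whose variables are divided into a universal set $U$ and an existential set $E$. It has $n$ variables and $m\ge1$ nonempty clauses. We discard variables that do not occur, so $n\le3m$.

\begin{lemma}[{Haviv, Regev, and Ta-Shma~\cite[Theorem~1.1]{HRT}}]\label{lem:hrt}
There are constants $B$ and $\varepsilon>0$ for which it is $\PiP$-hard to distinguish the following cases, given a formula $\Phi$ in which each variable occurs at most $B$ times.
\begin{itemize}
\item YES: every assignment to $U$ has an extension that satisfies all clauses.
\item NO: some assignment to $U$ has only extensions that leave at least $\varepsilon m$ clauses unsatisfied.
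\end{itemize}
\end{lemma}

\subsection{The Construction}

The matrix $H_\Phi$ has a row for each variable, a row for each clause, and a \emph{tag} row $v^\star$ for each $v\in U$. For a literal $\ell\in\{v,\neg v\}$, let
\[
\Gamma(\ell)=\{v\}\cup\{\text{clauses containing }\ell\},
\qquad
t_\ell=\begin{cases}e_{v^\star}&\text{if $v\in U$ and $\ell=v$},\\ \mathbf 0&\text{otherwise.}\end{cases}
\]
For each literal $\ell$ and each subset $S\subseteq\Gamma(\ell)$, possibly empty, $H_\Phi$ has a column
\[
h(\ell,S)=\mathbf 1_S+t_\ell ,
\]
which we say is \emph{owned} by the variable of $\ell$. Columns are indexed by the pairs $(\ell,S)$, even if some coincide as vectors.

There are at most $2^{B+2}n$ columns, each of weight at most $B+2$. Every unit vector is in the column space, since $h(\ell,\{i\})+h(\ell,\varnothing)=e_i$ for $i\in\Gamma(\ell)$, and $h(v,\varnothing)=e_{v^\star}$ for $v\in U$. Thus every vector indexed by the rows is a sum of columns.

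\subsection{Completeness and Soundness}

\begin{lemma}[Completeness]\label{lem:complete}
In the YES case, $\rho(C(H_\Phi))\le n$.
\end{lemma}

\begin{IEEEproof}
Let $q$ be any vector indexed by the rows. Give each $v\in U$ the truth value $q_{v^\star}$, and extend this to a satisfying assignment, with true literals $\ell_1,\ldots,\ell_n$. The sets $\Gamma(\ell_i)$ cover all variable and clause rows. The variable and clause rows where $q$ is one can therefore be split into disjoint sets $S_i\subseteq\Gamma(\ell_i)$. The sum $\sum_{i=1}^n h(\ell_i,S_i)$ agrees with $q$ on all variable and clause rows. It also agrees on the tag rows, by the choice of the universal values.
\end{IEEEproof}

\begin{lemma}[Soundness]\label{lem:sound}
In the NO case, $\rho(C(H_\Phi))\ge n+\varepsilon m/B$.
\end{lemma}

\begin{IEEEproof}
Let $A:U\to\{0,1\}$ be an assignment as in the NO case. Let $q$ be one on all variable and clause rows, and let $q_{v^\star}=A(v)$. Consider a set $\mathcal R$ of columns with sum $q$. Only columns owned by $v$ meet rows $v$ and $v^\star$. In particular, every variable owns a column of $\mathcal R$. Hence $|\mathcal R|=n+k$ with $k\ge0$, and at most $k$ variables own more than one. Call these variables \emph{exceptional}.

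Every other variable $v$ owns a single column $h(\ell,S)$ of $\mathcal R$; set $v$ so that $\ell$ is true. If $v\in U$, row $v^\star$ shows that this value is $A(v)$. Set the exceptional variables according to $A$ if they are universal, and arbitrarily otherwise. We obtain an extension of $A$.

Each clause row is met by some column $h(\ell,S)$ of $\mathcal R$, and the clause then contains $\ell$. So each clause is satisfied or contains an exceptional variable. At most $Bk$ clauses are therefore unsatisfied, and $k\ge\varepsilon m/B$.
\end{IEEEproof}

\subsection{Constant Gap and $\PiP$-Completeness}

\begin{restatement}{Theorem~\ref{thm:bounded}(ii) and (iii)}
$\GapCRP_{1+c}(3,3)$ is $\PiP$-hard for some $c>0$. For fixed $\dv,\dc\ge3$, each of $\CRP(\dv,\dc)$, $\CRP(\dv,\cdot)$, and $\CRP(\cdot,\dc)$ is $\PiP$-complete.
\end{restatement}

\begin{IEEEproof}
Apply Theorem~\ref{thm:sparse} to $H_\Phi$, obtaining $H'$ and $\sigma$, and output $(H',r)$ with $r=n+\sigma$. This takes polynomial time. We have $\sigma\le\beta n$ for the constant $\beta=2^{B+2}(4B+10)$, so $0<r\le3(1+\beta)m$. In the YES case, Lemma~\ref{lem:complete} gives $\rho(C(H'))\le r$. In the NO case, Lemma~\ref{lem:sound} gives
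\[
\rho(C(H'))\ge r+\frac{\varepsilon m}{B}>(1+c)\,r,
\qquad\text{where } c=\frac{\varepsilon}{4B(1+\beta)} .
\]
This proves (iii). The same map is a reduction to each problem in (ii), because $H'$ obeys all their weight bounds. Membership in $\PiP$ was shown in Section~\ref{sec:preli}.
\end{IEEEproof}

\begin{remark}
By Theorem~\ref{thm:sparse}, the map $(H,r)\mapsto(H',r+\sigma)$ reduces the unrestricted problem to $\CRP(3,3)$. Part (ii) thus also follows at once from McLoughlin's theorem~\cite{McLoughlin}, without any gap result.
\end{remark}

\section{An Explicit Constant for NP-Hardness of Approximation}\label{sec:np}

The explicit factor also follows from Lemma~\ref{lem:doubling}. Here the source matrix has column weight three, so a smaller masked system is available. Let $\tau(F)$ be the minimum size of a vertex cover of a graph $F$. We quote the following result in the same gap form as~\cite{BM}.

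\begin{lemma}[{Chleb\'ik and Chleb\'ikov\'a~\cite[Theorems~16, 17 and Corollary~18]{CC}}]\label{lem:cc}
For a simple $3$-regular graph $F$ and an integer $\kappa$, deciding between $\tau(F)\le\kappa$ and $\tau(F)>\frac{100}{99}\kappa$ is NP-hard.
\end{lemma}

\subsection{Covering Radius as Vertex Cover}

Let $F$ be such a graph, with $m$ edges. As in~\cite{GMR,BM}, let $H$ have a row for each edge, and a column $\mathbf 1_S$ for each nonempty set $S$ of edges with a common endpoint. Each column has weight at most three, and each row has weight $4+4-1=7$.

Any edge set can be split into at most $\tau(F)$ such sets, by assigning each edge to an endpoint in a minimum vertex cover. Conversely, if some columns sum to $\mathbf 1$, then choosing a common endpoint for each of them gives a vertex cover. Hence $\rho(C(H))=\tau(F)$.

\subsection{Bounded $(3,3)$ Matrices}

Number the rows $0,\ldots,m-1$, and take auxiliary unknowns $z_0,\ldots,z_{6m}$. Replace the check $x_{j_1}+\cdots+x_{j_7}=0$ of row $i$ by
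\[
x_{j_k}=z_{6i+k-1}+z_{6i+k}\quad(1\le k\le6),
\qquad
x_{j_7}=z_{6i}+z_{6i+6}.
\]
Each row becomes a cycle, as in~\cite{BM}, but here consecutive cycles share an unknown.

The seven equations sum to the original check. Conversely, given $x\in C(H)$ and $z_0$, the first six equations of each row determine $z_1,\ldots,z_{6m}$ in turn, and the seventh then holds. This is (M1). The solution $x=\mathbf 0$, $z=\mathbf 1$ gives (M2). Each $x_j$ occurs at most three times, and each $z_k$ occurs twice in each of at most two cycles, so (M3) holds. Lemma~\ref{lem:doubling} yields a $(3,3)$ matrix $H'$ with
\begin{equation}\label{eq:vc}
\rho(C(H'))=\tau(F)+6m+1 .
\end{equation}

\begin{restatement}{Theorem~\ref{thm:explicit}}
For $\alpha=1882/1881$, the problem $\GapCRP_\alpha(3,3)$ is NP-hard.
\end{restatement}

\begin{IEEEproof}
We reduce from Lemma~\ref{lem:cc}. If $m>3\kappa$, then $\tau(F)\ge m/3>\kappa$, and we output the NO instance $([1],0)$. Otherwise we output $(H',r)$ with $r=\kappa+6m+1\le19\kappa+1$. If $\tau(F)\le\kappa$, then $\rho(C(H'))\le r$ by~\eqref{eq:vc}. If $\tau(F)>\frac{100}{99}\kappa$, then $99(\tau(F)-\kappa)\ge\kappa+1$ by integrality, and~\eqref{eq:vc} gives
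\[
\rho(C(H'))-r=\tau(F)-\kappa\ge\frac{19(\kappa+1)}{1881}>\frac{r}{1881},
\]
as required.
\end{IEEEproof}

\section{Conclusion}\label{sec:concl}

The covering radius is hard at weight three because every linear code can be given a sparse description whose extra coordinates have a known cost. Two shares make the extra coordinates random, and doubling makes each auxiliary unknown contribute exactly one to the radius.

This shift is linear in the number of columns and ones, so it dilutes multiplicative gaps. Our constant $c$ has not been optimized, and we do not improve the factor $1882/1881$. The best factor achievable in polynomial time on $(3,3)$ matrices, which~\cite{BM} places between $1882/1881$ and $3$ unless $\mathrm P=\mathrm{NP}$, remains unknown.

\end{document}
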